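\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\Pcal{\mathscr{P}}
\newcommand\Qcal{\mathscr{Q}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand\BPFA{\mathrm{BPFA}}
\newcommand\MRP{\mathrm{MRP}}

\subjclass[2020]{03E05, 03E47, 03E50, 03E57}

\title{Coding with sequences of ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of Moore's theorem that, under the Bounded
Proper Forcing Axiom, the continuum is $\omega_2$ and the Axiom of Choice
holds in $L(\Pcal(\omega_1))$.
The proof makes no use of set mapping reflection.
We force with countable sequences of ordinals, and properness comes down to
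choosing the next term of a sequence by the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Strong forcing axioms decide the size of the continuum.
Foreman, Magidor, and Shelah derived $2^\omega = \omega_2$ from Martin's
Maximum \cite{FMS}, and Todor\v{c}evi\'c and Veli\v{c}kovi\'c derived it from
the Proper Forcing Axiom (see \cite{Vel}).
For the bounded axioms of Goldstern and Shelah \cite{GS}, the known arguments
code subsets of $\omega_1$ by ordinals below $\omega_2$.
Woodin did this from Bounded Martin's Maximum and a measurable cardinal
\cite{Woodin}, and Todor\v{c}evi\'c from Bounded Martin's Maximum alone
\cite{Tod}.
The case of the Bounded Proper Forcing Axiom ($\BPFA$) was settled by Moore
\cite[Theorem 1.3]{Moore}, and it is his theorem which will be reproved here.

\begin{thm}[Moore] \label{main}
Assume $\BPFA$.
Then $2^\omega = 2^{\omega_1} = \omega_2$, there is a well ordering of
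$\Pcal(\omega_1)$ definable with parameters over $(H(\omega_2),\in)$, and
the Axiom of Choice holds in $L(\Pcal(\omega_1))$.
\end{thm}

Moore's argument goes through the forcing for his Mapping Reflection
Principle ($\MRP$).
So does the later argument of Caicedo and Veli\v{c}kovi\'c \cite{CV}, who use
a more elaborate coding by oscillations to obtain a $\Delta_1$ well
ordering.\footnote{The ordering constructed here, like the one constructed in
\cite[Proposition 4.1]{Moore}, compares least witnesses to a $\Sigma_1$
relation. The refinement in \cite{CV} is not reproved.}
A condition in that forcing is a continuous $\in$-chain of elementary
submodels.
To build a condition generic for a larger model $M$, one meets each dense set
inside a third, auxiliary model whose trace lies in a prescribed set.
This set must be $M$-stationary and open in the Ellentuck topology.
Moore then checks both properties for two sets defined by counting points on
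ladders, with a different proof of stationarity for each.

The proof below does without this apparatus.
A condition is just a countable sequence $p$ of ordinals less than $\omega_2$.
To meet a dense set, we choose in advance an extension $q_\gamma$ of
$p^\frown \gamma$ in that set for \emph{every} $\gamma < \omega_2$.
The pigeonhole principle then supplies a $\gamma$ which by itself secures the
desired bit of the code all the way along $q_\gamma$.
This leaves no chains of models, no auxiliary models, no clubs in
$[\omega_2]^\omega$, and no openness or $M$-stationarity to verify.
The ladder counts are replaced by a rule which is symmetric in the two values
of the bit, so that one short lemma serves for both.

The underlying plan remains Moore's.
From \cite{Moore} come the idea of reading a bit from the relative progress
of a countable set in $\omega_1$ and in $\omega_2$, measured through a
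transitive collapse, and the requirement that this bit stabilize below each
limit ordinal.
Lemma \ref{next} descends from the pigeonhole argument in his Lemma 4.4.
The decoding in Proposition \ref{decode} is his as well, and has
precedents in \cite{Tod} and \cite{Woodin}.
What is new is the forcing, the proof that it is proper, and the form of the
rule for reading bits.

Sections \ref{codes:sec} and \ref{BPFA:sec} contain the whole proof of
Theorem \ref{main}.
Section \ref{MRP:sec} is a supplement, showing that the same lemma also
yields Moore's corresponding theorem for $\MRP$.

The reader needs only the basic facts about stationary sets, proper forcing,
and relative constructibility, as found in \cite{Jech}.
Limit ordinals are nonzero.
If $p$ is a sequence, then $p[\xi] = \{p(\eta) : \eta < \xi\}$, and
$p^\frown \gamma$ is the result of appending $\gamma$ to $p$.
A \emph{filtration} of a set $X$ is a sequence
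$\langle x_\xi : \xi < \omega_1 \rangle$ of countable sets with union $X$
which is continuous and nondecreasing under inclusion.
Any two filtrations of the same set agree on a club of indices.

\section{Codes and well orderings}
\label{codes:sec}

Fix a sequence $\vec e$ of surjections $e_\alpha : \omega \to \alpha$ for
$0 < \alpha < \omega_1$.
If $Y$ is a set of ordinals of order type $\alpha$, let $e_Y : \omega \to Y$
be $e_\alpha$ followed by the increasing enumeration of $Y$.
Thus a single parameter in $H(\omega_2)$ provides a list
$e_Y(0), e_Y(1), \ldots$ of every nonempty countable set of ordinals $Y$.

Countable ordinals will be said to have \emph{kind} $0$, and uncountable
ordinals to have \emph{kind} $1$.
An ordinal $\beta$ \emph{exceeds} a set of ordinals $x$ if it is greater than
every element of $x$ which has the same kind as $\beta$.

\begin{defn}
For countable sets of ordinals $x$ and $Y$, let $c(x,Y)$ be the kind of the
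first term of the list $e_Y(0), e_Y(1), \ldots$ which exceeds $x$.
If there is no such term, put $c(x,Y) = 0$.
\end{defn}

\begin{defn}
An uncountable ordinal $\delta$ is a \emph{code} for $a : \omega_1 \to 2$ if
it has a filtration $\langle x_\xi : \xi < \omega_1 \rangle$ such that, for
every limit $\nu < \omega_1$,
\begin{equation} \label{star} \tag{$*$}
c(x_\xi,x_\nu) = a(\sup(x_\nu \cap \omega_1))
\quad \textrm{for all sufficiently large } \xi < \nu.
\end{equation}
\end{defn}

Since it has a filtration, a code is necessarily less than $\omega_2$.

\begin{prop} \label{decode}
Suppose that every $a : \omega_1 \to 2$ has a code.
Then there is an injection of $\Pcal(\omega_1)$ into $\omega_2$ which is
definable with parameters over $(H(\omega_2),\in)$.
Consequently $2^{\omega_1} = \omega_2$ and the Axiom of Choice holds in
$L(\Pcal(\omega_1))$.
\end{prop}

\begin{proof}
Suppose that $\delta$ is a code for both $a$ and $b$, as witnessed by
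filtrations $\langle x_\xi \rangle$ and $\langle y_\xi \rangle$.
Let $C$ be a club of $\xi$ such that $x_\xi = y_\xi$ and
$x_\xi \cap \omega_1 = \xi$.
If $\nu$ is a limit point of $C$ and $\xi \in C \cap \nu$ is large enough,
then
\[
a(\nu) = c(x_\xi,x_\nu) = c(y_\xi,y_\nu) = b(\nu).
\]
So functions with a common code agree on a club.

Fix a partition $\langle S_\alpha : \alpha < \omega_1 \rangle$ of $\omega_1$
into stationary sets, and send $A \subseteq \omega_1$ to the least code for
the characteristic function of $\bigcup_{\alpha \in A} S_\alpha$.
Distinct sets give functions which differ on a stationary set, so this map is
injective.
It is definable over $H(\omega_2)$ from $\vec e$ and the partition.

Each element of $H(\omega_2)$ can be recovered from a subset of $\omega_1$ by
a transitive collapse.
Hence $H(\omega_2)$, and with it our injection, belongs to
$L(\Pcal(\omega_1))$.
In that model every set is a surjective image of
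$\lambda \times \Pcal(\omega_1)$ for some ordinal $\lambda$, and so can be
well ordered.
\end{proof}

\section{$\BPFA$ implies that codes exist}
\label{BPFA:sec}

As in \cite{Moore}, we take $\BPFA$ in the form given by Bagaria
\cite{Bagaria}.
\begin{description}
\item[$\BPFA$]
Every $\Sigma_1$ sentence with parameters in $H(\omega_2)$ which is forced
by some proper forcing is true.
\end{description}
Theorem \ref{main} then reduces to the following result of ZFC.

\begin{thm} \label{force}
For each $a : \omega_1 \to 2$ there is a proper forcing which makes
$\omega_2^V$ a code for $a$.
\end{thm}

Indeed, ``$a$ has a code'' is $\Sigma_1$ in $a$, $\vec e$, and $\omega_1$.
It asserts the existence of an ordinal $\delta \geq \omega_1$, a filtration
of $\delta$, and the sequence of increasing enumerations of its terms, and
once these are given all remaining quantifiers are bounded.
So under $\BPFA$ every $a$ has a code, and Proposition \ref{decode} applies.
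Moreover $2^\omega > \omega_1$.
Otherwise $R = \Pcal(\omega)$ would be in $H(\omega_2)$, and Cohen forcing
would force the false $\Sigma_1$ sentence ``some subset of $\omega$ is not in
$R$.''
Thus $2^\omega = 2^{\omega_1} = \omega_2$, and Theorem \ref{main} follows.

The next lemma tells us which ordinal to append to a condition.

\begin{lem} \label{next}
Let $\theta > \omega_2$ be regular, let $M \prec H(\theta)$ be countable, and
put $Y = M \cap \omega_2$.
Suppose that $\langle z_\gamma : \gamma < \omega_2 \rangle \in M$ is a
sequence of countable subsets of $\omega_2$ and that $i < 2$.
Then there is a $\gamma \in Y$ such that $c(x,Y) = i$ whenever
$\gamma \in x \subseteq z_\gamma$.
\end{lem}

We first use the lemma and then prove it.

\begin{proof}[Proof of Theorem \ref{force}]
Let $\Qcal$ consist of all $p : \alpha \to \omega_2$, with
$\alpha < \omega_1$, such that the sets $x_\xi = p[\xi]$ satisfy \eqref{star}
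at every limit $\nu \leq \alpha$.
Order $\Qcal$ by end extension.
The empty sequence is a condition.
If $p$ is a condition then so is $p^\frown \gamma$ for any
$\gamma < \omega_2$, as there is no new limit ordinal to consider.
In particular, the conditions with $\gamma$ in their range are dense.

For properness, take a countable $M \prec H(\theta)$, with $\theta$ large and
regular and $\Qcal \in M$, and let $p_0 \in \Qcal \cap M$.
Put $Y = M \cap \omega_2$ and $i = a(M \cap \omega_1)$, and list the dense
subsets of $\Qcal$ belonging to $M$ as $D_0, D_1, \ldots$.
Given $p_n \in \Qcal \cap M$, choose in $M$ a sequence
$\langle q_\gamma : \gamma < \omega_2 \rangle$ such that $q_\gamma \in D_n$
extends $p_n{}^\frown \gamma$.
Apply Lemma \ref{next} to the sets $z_\gamma = \ran(q_\gamma)$, and let
$p_{n+1} = q_\gamma$ for the resulting $\gamma \in Y$.
Then $p_{n+1} \in D_n \cap M$.
If $\dom(p_n) < \xi \leq \dom(p_{n+1})$, then
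$\gamma \in p_{n+1}[\xi] \subseteq z_\gamma$, and therefore
$c(p_{n+1}[\xi],Y) = i$.

Let $q = \bigcup_n p_n$.
Its domain is a countable limit ordinal $\nu$.
Its range is contained in $Y$ because each $\ran(p_n)$ is a countable element
of $M$, and is all of $Y$ by density.
Hence
\[
c(q[\xi],q[\nu]) = i = a(\sup(q[\nu] \cap \omega_1))
\quad \textrm{whenever } \dom(p_0) < \xi < \nu.
\]
This gives \eqref{star} at $\nu$, and at each smaller limit it is inherited
from some $p_n$.
So $q$ is a condition extending $p_0$.
It extends a member of each $D_n \cap M$ and is therefore
$(M,\Qcal)$-generic.

By density, the union $g$ of a generic filter maps an ordinal
$\leq \omega_1$ onto $\omega_2^V$.
Since $\Qcal$ preserves $\omega_1$, that ordinal is $\omega_1$.
Thus $\langle g[\xi] : \xi < \omega_1 \rangle$ is a filtration of
$\omega_2^V$.
It satisfies \eqref{star} at every limit, because the conditions do and $c$
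is computed from the same $\vec e$ and $\omega_1$ in the extension.
\end{proof}

\begin{proof}[Proof of Lemma \ref{next}]
Let $I_0 = \omega_1$ and $I_1 = \omega_2 \setminus \omega_1$.
There is a $\beta \in I_i$ such that
\[
B = \{\gamma \in I_{1-i} : \beta \textrm{ exceeds } z_\gamma\}
\]
is cofinal in $I_{1-i}$.
This is because $\omega_1$ many countable subsets of $\omega_2$ have a common
bound (if $i = 1$), and among $\omega_2$ many countable subsets of $\omega_1$
there are $\omega_2$ many with a common bound (if $i = 0$).
By elementarity we may take $\beta$, and hence $B$, in $M$.
Say $\beta = e_Y(n)$.
By elementarity again, there is a $\gamma \in B \cap M$ which exceeds the
finite set $\{e_Y(k) : k < n\}$.

Suppose that $\gamma \in x \subseteq z_\gamma$.
Then $e_Y(n) = \beta$ exceeds $x$.
No earlier term of kind $1-i$ does so, since such a term is less than
$\gamma$.
The first term to exceed $x$ therefore has kind $i$.
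\end{proof}

This completes the proof of Theorem \ref{main}.

\section{$\MRP$ and codes}
\label{MRP:sec}

We close by recovering \cite[Theorem 1.2]{Moore}.
Give the set $[\omega_2]^\omega$ of countable subsets of $\omega_2$ the
topology generated by the sets $\{x : s \subseteq x \subseteq z\}$, where $s$
is finite and $z$ is countable.
Let $\theta$ be a large regular cardinal.
The case of $\MRP$ which we need reads as follows.
\begin{quote}
Suppose that each countable $M \prec H(\theta)$ is assigned an open set
$\Sigma(M) \subseteq [\omega_2]^\omega$ which meets $E \cap M$ for every club
$E \subseteq [\omega_2]^\omega$ in $M$.
Then there is a continuous $\in$-chain
$\langle M_\xi : \xi < \omega_1 \rangle$ of such models in which, for each
limit $\nu$, we have $M_\xi \cap \omega_2 \in \Sigma(M_\nu)$ for all
sufficiently large $\xi < \nu$.
\end{quote}

\begin{thm}[Moore]
The conclusions of Theorem \ref{main} also follow from $\MRP$.
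\end{thm}

\begin{proof}
Given $a : \omega_1 \to 2$, let $\Sigma(M)$ be the interior of
\[
\{x \in [\omega_2]^\omega : c(x,M \cap \omega_2) = a(M \cap \omega_1)\}.
\]
If $E \in M$ is a club, choose in $M$ a sequence of sets $z_\gamma \in E$
with $\gamma \in z_\gamma$ for $\gamma < \omega_2$.
Lemma \ref{next} gives a $\gamma$ such that
$z_\gamma \in \Sigma(M) \cap E \cap M$.
So $\MRP$ provides a chain $\langle M_\xi : \xi < \omega_1 \rangle$.
Its union is an elementary submodel which includes $\omega_1$, and so meets
$\omega_2$ in an uncountable ordinal.
The sets $M_\xi \cap \omega_2$ witness that this ordinal is a code for $a$.
Hence Proposition \ref{decode} applies.

It remains to show that $2^\omega = 2^{\omega_1}$.
We use the weak diamond theorem of Devlin and Shelah \cite{DS}: if
$2^\omega < 2^{\omega_1}$, then for every
$F : H(\omega_1)^{<\omega_1} \to 2$ there is an $a : \omega_1 \to 2$ such that
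no $f : \omega_1 \to H(\omega_1)$ satisfies
$F(f \restriction \nu) = a(\nu)$ on a club.\footnote{The usual statement has
$2$ in place of $H(\omega_1)$. To pass to this one, represent each element of
$H(\omega_1)$ by a block of $\omega$ bits and restrict to the club of $\nu$
with $\omega \cdot \nu = \nu$.}
To a filtration $\langle x_\xi \rangle$ of an ordinal associate the function
\[
f(\eta) = \bigl(\otp(x_\eta),\ \otp(x_\eta \cap \omega_1),\
\langle \pi_\eta[x_\xi] : \xi < \eta \rangle\bigr),
\]
where $\pi_\eta$ is the order isomorphism of $x_\eta$ onto its order type.
If $\nu$ is a limit, then $f \restriction \nu$ determines the chain of
ordered sets $\langle x_\xi : \xi < \nu \rangle$ up to isomorphism, along with
the kinds of their elements.
By continuity it determines $f(\nu)$, and hence $c(x_\xi,x_\nu)$ for all
$\xi < \nu$.
So there is one function $F$, independent of the filtration, such that
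$F(f \restriction \nu)$ is the eventual value of $c(x_\xi,x_\nu)$ whenever
that value exists.
A filtration witnessing that $a$ has a code gives
$F(f \restriction \nu) = a(\nu)$ on a club.
Since every $a$ has a code, $2^\omega = 2^{\omega_1}$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Bagaria}
Joan Bagaria.
\newblock Bounded forcing axioms as principles of generic absoluteness.
\newblock {\em Arch. Math. Logic}, 39(6):393--401, 2000.

\bibitem{CV}
Andr\'es Eduardo Caicedo and Boban Veli\v{c}kovi\'c.
\newblock The bounded proper forcing axiom and well orderings of the reals.
\newblock {\em Math. Res. Lett.}, 13(3):393--408, 2006.

\bibitem{DS}
Keith J. Devlin and Saharon Shelah.
\newblock A weak version of $\diamondsuit$ which follows from
$2^{\aleph_0} < 2^{\aleph_1}$.
\newblock {\em Israel J. Math.}, 29:239--247, 1978.

\bibitem{FMS}
Matthew Foreman, Menachem Magidor, and Saharon Shelah.
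\newblock Martin's Maximum, saturated ideals, and nonregular ultrafilters. I.
\newblock {\em Ann. of Math. (2)}, 127(1):1--47, 1988.

\bibitem{GS}
Martin Goldstern and Saharon Shelah.
\newblock The Bounded Proper Forcing Axiom.
\newblock {\em J. Symbolic Logic}, 60(1):58--73, 1995.

\bibitem{Jech}
Thomas Jech.
\newblock {\em Set theory}.
\newblock Springer-Verlag, Berlin, third millennium edition, 2003.

\bibitem{Moore}
Justin Tatch Moore.
\newblock Set mapping reflection.
\newblock {\em J. Math. Log.}, 5(1):87--97, 2005.
\newblock Numbering follows arXiv:math/0501526.

\bibitem{Tod}
Stevo Todor\v{c}evi\'c.
\newblock Generic absoluteness and the continuum.
\newblock {\em Math. Res. Lett.}, 9:465--472, 2002.

\bibitem{Vel}
Boban Veli\v{c}kovi\'c.
\newblock Forcing axioms and stationary sets.
\newblock {\em Adv. Math.}, 94(2):256--284, 1992.

\bibitem{Woodin}
W.~Hugh Woodin.
\newblock {\em The Axiom of Determinacy, Forcing Axioms, and the
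Nonstationary Ideal}.
\newblock de Gruyter, 1999.

\end{thebibliography}
\end{document}
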